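\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}

\title{Empty convex polygons and long runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $n$-point planar sets in general position with at most $(\frac32+o(1))n^2$ empty triangles, $(\frac32+o(1))n^2$ empty convex quadrilaterals and $(\frac12+o(1))n^2$ empty convex pentagons, improving the 2004 bounds of B\'ar\'any and Valtr. We also show that the maximum number of $k$-holes in an $n$-point set without a $(k+1)$-hole has growth exponent asymptotic to $k/2$.
\end{abstract}

\section{Introduction}

\paragraph{Few holes.} Let $P$ be a finite planar set in \emph{general position}, that is, with no three points on a line. A \emph{$k$-hole} of $P$ consists of $k$ points of $P$ that span a convex $k$-gon with no point of $P$ inside. Write $h_k(n)$ for the least number of $k$-holes in such a set of $n$ points. Horton \cite{Horton} showed that $h_k(n)=0$ for $k\ge7$.

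\begin{question}\label{q:few}
How small are $h_3(n)$, $h_4(n)$ and $h_5(n)$?
\end{question}

Katchalski and Meir \cite{KM} proved that $h_3(n)=O(n^2)$. B\'ar\'any and F\"uredi \cite{BF} obtained the upper bounds $2n^2$, $3n^2$ and $2n^2$ from Horton sets. The constants were lowered by Valtr \cite{Valtr95}, by Dumitrescu \cite{Dum}, and finally by B\'ar\'any and Valtr \cite{BV}, who reached
\[
h_3(n)\le(1.6196+o(1))n^2,\quad h_4(n)\le(1.9397+o(1))n^2,\quad h_5(n)\le(1.0207+o(1))n^2.
\]
These are still the best bounds in the literature (see \cite{AS}). From below, Aichholzer et al.~\cite{Aetal} proved $h_3(n)\ge n^2+\Omega(n\log^{2/3}n)$ and $h_4(n)\ge n^2/2+\Omega(n\log^{3/4}n)$, and Astudillo-Marb\'an and Sol\'e-Pi \cite{AS} proved $h_5(n)=\Omega(n^{20/11})$.

\paragraph{Many holes of the largest size.} Let $g_k(n)$ be the maximum number of $k$-holes in a set of at most $n$ points in general position that has no $(k+1)$-hole. This function was studied by Suk and Zhou \cite{SZ} and by Andri\v{c}\'ik et al.~\cite{ADDDS}. For fixed $k\ge6$, Suk and Zhou showed that $g_k(n)$ is $\Omega(n^{\lfloor k/3\rfloor})$ and $O(n^{\lceil k/2\rceil})$.

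\begin{question}\label{q:many}
Does the exponent of $g_k(n)$ behave like $k/3$, like $k/2$, or like something in between?
\end{question}

\paragraph{Runs in the radial order.} Chao, Dong and Wu \cite{CDW} count empty red-red-blue triangles by sorting the points around an apex (see also \cite{DFU}). Either the colors change often in this order, or the points fall into a few long runs, and the two cases are counted separately. A similar dichotomy appears in our point sets, with horizontal rows in the role of colors. Each of the two cases can be made to produce very few kinds of holes.
\begin{itemize}
\item A long run that forms a convex arc, seen from its outer side, gives a hole either one point or two neighboring points.
\item Rows that alternate in the radial order, and whose depths grow quickly, seldom give a hole four points.
\end{itemize}
Our first construction consists of many blocks. For any two of them, one sees long runs in the other and is itself seen as alternating. Our second construction places long runs around a regular polygon.

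\paragraph{Our results.} The first theorem improves all three upper bounds in Question~\ref{q:few}. It does not determine the optimal constants.

\begin{theorem}\label{thm:few}
For every large $n$ there is a set of $n$ points in general position whose numbers of $3$-holes, $4$-holes and $5$-holes are at most
\[
\tfrac32n^2+O\Big(\frac{n^2}{\log n}\Big),\qquad \tfrac32n^2+O\Big(\frac{n^2}{\log n}\Big),\qquad \tfrac12n^2+O\Big(\frac{n^2}{\log n}\Big),
\]
respectively.
\end{theorem}

The second theorem answers Question~\ref{q:many}. For even $k$, it shows that the exponent in the upper bound of Suk and Zhou is correct up to an error exponentially small in $k$.

\begin{theorem}\label{thm:many}
For every fixed $k\ge150$ we have $g_k(n)=\Omega(n^{\gamma})$, where $\gamma=\lfloor k/2\rfloor\big(1-(2/3)^{\lfloor k/150\rfloor}\big)$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:few}}

We count holes in the radial order around one of their vertices. The first lemma reduces this count to the number of pentagons. Extension arguments of this kind also appear in \cite{PRS}.

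\begin{lemma}\label{lem:radial}
Let $Y\cup\{p\}$ be in general position, with $|Y|=m$ and $p\notin\conv Y$. Let $c_s$ be the number of $s$-sets $S\subseteq Y$ such that $S\cup\{p\}$ is a hole of $Y\cup\{p\}$, and put $c_1=m$. Then
\[
c_2\le m+c_3\qquad\text{and}\qquad c_3\le m+2c_4.
\]
\end{lemma}

\begin{proof}
Send to infinity a line through $p$ that misses $\conv Y$, so that the rays from $p$ become vertical and $p$ is at the top. Then $c_s$ counts the \emph{open chains} with $s$ vertices: left-to-right paths with increasing slopes that have no point of $Y$ vertically above them.

Call an open edge $ab$ \emph{left-extendable} if some point of $Y$ to the left of $a$ lies above the line $ab$. Let $a'$ be the rightmost such point. The points between $a'$ and $a$ lie below the line $ab$, and hence below the segment $a'a$. Thus adding $a'$ to an open chain that starts with $ab$ gives an open chain.

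If $a_1b$ and $a_2b$ are open edges and $a_1$ is to the left of $a_2$, then $a_1$ lies above the line $a_2b$. So each $b$ is the right end of at most one open edge that is not left-extendable. This gives $c_2\le m+c_3$. By symmetry, each $b$ is the middle vertex of at most one open chain $abc$ that is extendable on neither side. At most $c_4$ such chains are extendable on a given side, so $c_3\le m+2c_4$.
\end{proof}

We now describe one block. Let $n$ be large, and set
\[
\Lambda=\lfloor n^{1/300}\rfloor,\qquad T=\Lambda^7,\qquad K=\Lambda^{32},\qquad N=\lceil n/(TK)\rceil,\qquad m=NK.
\]
Then $n\le Tm\le n+TK$ and $m\ge\Lambda^{293}$. All implied constants in this section are absolute. Define depths $0<d_1<\dots<d_N=1$ by $d_t=f(t/N)$, where $f(s)=s\Lambda^{\sqrt s-1}$. On $(0,1]$ we have $1/\Lambda\le f'\le\Lambda$, and $f(s)/s$ is increasing. Hence
\begin{equation}\label{eq:depth}
\frac1{\Lambda N}\le d_{t+1}-d_t\le\frac\Lambda N,\qquad\text{and}\qquad \frac{d_u}{d_t}\le\frac ut\quad\text{for }u\le t.
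\end{equation}
For $u\le t$ we also have $d_u/d_t\le\exp\big(-(t-u)\ln\Lambda/(2\sqrt{tN})\big)$. Therefore $\sigma_t:=\sum_{u\le t}d_u/d_t$ is at most $1+2\sqrt{tN}/\ln\Lambda$, and
\begin{equation}\label{eq:sigma}
\sum_{t=1}^N\frac{\sigma_t}t=O\Big(\frac N{\log n}\Big).
\end{equation}

\emph{Row $t$} is the segment $[0,1]\times\{-d_t\}$. Let $\mu$ be $K$ times the length measure on the union of the rows. Let $X$ consist of $m$ independent random points with distribution $\mu/m$. A convex region is \emph{free} if its interior contains no point of $X$. A \emph{viewpoint} is a point $(0,D)$ with $1\le D\le2T$. For a convex region $Q$, write $Q^\to=Q+\{(\lambda,0):\lambda\ge0\}$.

For a triangle $\Delta$, put $w(\Delta)=\exp(-\mu(\inter\Delta)/6)$. Let $\mathcal F$ be a measurable family of $s$-tuples of points, where $s\le5$, and attach at most three triangles to each tuple. The probability that $m-s$ random points avoid the interiors of these triangles is at most $\min_\Delta\exp(-\mu(\inter\Delta)/2)\le\prod_\Delta w(\Delta)$. So the expected number of tuples of distinct points of $X$ that lie in $\mathcal F$ and have only free triangles attached is at most
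\begin{equation}\label{eq:expect}
\int_{\mathcal F}\prod_\Delta w(\Delta)\,d\mu^s.
\end{equation}
As in the estimates for uniform random sets in \cite{BF,Valtr95}, we first choose the two extreme vertices of a hole and then integrate over the others.

\begin{lemma}\label{lem:triangle}
Let $q$ lie in row $t$, and let $p$ be a higher point. Let $v$ range over the rows whose heights are weakly between those of $q$ and $p$, and let $\xi(v)$ be the horizontal distance from $v$ to the line $pq$.
\begin{enumerate}[label=(\roman*)]
\item If $p$ is a viewpoint and $t\ge2$, then $\mu(\inter pqv)\ge Kt\,\xi(v)/8$. Consequently,
\[
\int w(pqv)\,d\mu(v)=O(1)\qquad\text{and}\qquad\int\xi(v)\,w(pqv)\,d\mu(v)=O\Big(\frac1{Kt}\Big).
\]
\item If $p$ lies in row $t-\ell$ and $\ell\ge2$, then $\mu(\inter pqv)\ge K\ell\,\xi(v)/(5\Lambda^2)$. Consequently, $\int w(pqv)\,d\mu(v)=O(\Lambda^2)$.
\end{enumerate}
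\end{lemma}

\begin{proof}
The triangle lies in the strip $0\le x\le1$. Its horizontal width is $\xi(v)$ at the height of $v$, and decreases linearly to zero towards $p$ and towards $q$.

In (i), consider a row $u<t$. If it is not lower than $v$, the width there is at least $\xi(v)/2$, because $D\ge1\ge d_t$. Otherwise the width is at least $\xi(v)(1-d_u/d_t)$. By \eqref{eq:depth}, both quantities are at least $\frac12\xi(v)(1-u/t)$. The sum over $u<t$ is at least $\xi(v)(t-1)/4\ge\xi(v)t/8$.

In (ii), the width in row $t-i$ is at least $\xi(v)\min(i,\ell-i)/(\Lambda^2\ell)$ for $0<i<\ell$, again by \eqref{eq:depth}. These minima add up to $\lfloor\ell^2/4\rfloor\ge\ell^2/5$.

The integral bounds follow by integrating along each of the $t$ rows in (i), and along each of the $\ell+1$ rows in (ii).
\end{proof}

\begin{lemma}\label{lem:block}
Let $z,z'$ be viewpoints at distance $\delta>0$. The expected number of nonempty sets $S\subseteq X$ is
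\begin{enumerate}[label=(\alph*)]
\item $O(\Lambda^6m^2)$, for $|S|\le5$ and $\conv S$ free;
\item $O(m/\log n)$, for $|S|=4$ and $\conv(S\cup\{z\})$ free;
\item $O(T\sqrt{\Lambda m/\delta})$, for $|S|\le3$ and $\conv(S\cup\{z,z'\})$ free;
\item $O(K^s)$, for $|S|=s\le3$ and $\conv(S\cup\{z\})^\to$ free;
\item $O(\Lambda^6m\log n)$, for $|S|\le4$, $(\conv S)^\to$ free, and $S$ not contained in two consecutive rows.
\end{enumerate}
\end{lemma}

\begin{proof}
Two given rows contain $O(K^s)$ sets of size $s$ in expectation. In (a) we may therefore ignore the sets contained in two consecutive rows, and in (b)--(d) those contained in row $1$. Let $q=(x,-d_t)$ be a lowest point of $S$, and let $q^*=(1,-d_t)$. Let $p$ be a highest point of $S$ in (a) and (e), and let $p=z$ in (b)--(d). We apply \eqref{eq:expect}, attaching the triangle $pqv$ for each $v\in S\setminus\{p,q\}$.

(a) The choices of $p$ and $q$ have measure at most $m^2$. Each of the at most three other points contributes a factor $O(\Lambda^2)$, by Lemma~\ref{lem:triangle}(ii).

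(b) Almost surely, two of the three points of $S\setminus\{q\}$ lie strictly on the same side of the line $zq$. Call them $a$ and $v$, where $a$ is in row $r$, $v$ is in row $u$, and $r\le u$. We claim that the integral over $a$ and $v$ is $O(\sigma_t/t)$ for fixed $q$. The case $u=t$ contributes $O(1/t)$ by Lemma~\ref{lem:triangle}(i), which suffices since $\sigma_t\ge1$.

Suppose $u<t$. The point $v$ is not inside $zqa$, and $a$ is not inside $zqv$. With $z=(0,D)$, this gives
\[
\xi(a)\Big(1-\frac{d_u}{d_t}\Big)\le\xi(a)\frac{d_t-d_u}{d_t-d_r}\le\xi(v)\le\xi(a)\frac{D+d_u}{D+d_r}\le\xi(a)\Big(1+\frac{d_u}{d_t}\Big).
\]
Given $a$, the point $v$ is thus confined to a set of measure at most $2K\sigma_t\,\xi(a)$. The second integral in Lemma~\ref{lem:triangle}(i) proves the claim. The remaining point contributes $O(1)$. Integrating over $q$ gives $O(K\sum_t\sigma_t/t)$, and \eqref{eq:sigma} applies.

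(c) Attach also the triangle $zz'q$, where $z'=(0,D')$. Its width in a row $u<t$ is
\[
\frac{x\delta(d_t-d_u)}{(D+d_t)(D'+d_t)}\ge\frac{x\delta(t-u)}{9T^2\Lambda N}.
\]
Hence $\mu(\inter zz'q)\ge Kx\delta t^2/(36T^2\Lambda N)$. Since $\sum_{t\ge1}e^{-\alpha t^2}\le\alpha^{-1/2}$, the integral over $q$ is
\[
O\Big(K\int_0^1T\sqrt{\frac{\Lambda N}{Kx\delta}}\,dx\Big)=O\big(T\sqrt{\Lambda m/\delta}\big).
\]
The other points contribute $O(1)$.

(d) Attach also the triangle $zqq^*$. Since $\xi(q^*)=1-x$, the integral of its weight over $q$ in row $t$ is $O(1/t)$. The other points contribute $O(1)$, so the total is $O(\log N)=O(K)$.

(e) Attach also the triangle $pqq^*$. For fixed $p$, the integral of its weight over the $\ell$-th row below $p$ is $O(\Lambda^2/\ell)$. The at most two other points contribute $O(\Lambda^4)$. Now sum over $\ell$ and integrate over $p$.
\end{proof}

Take independent copies $X_1,\dots,X_T$ of $X$. Let the \emph{block} $P_j$ be the image of $X_j$ under the map
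\[
(x,y)\longmapsto\big(L^jx,\ y-2j+\eta x^2\big),
\]
and let $P=P_1\cup\dots\cup P_T$. After sampling the $X_j$, we choose $\eta>0$ sufficiently small and then $L$ sufficiently large. The term $\eta x^2$ bends each row into a convex arc. The rapidly growing scales are in the spirit of Horton sets and of the stretched grid \cite{BMN}.

For $i<j$, the \emph{viewpoint} of $(x,y)\in X_i$ in block $j$ is $(0,y+2(j-i))$. Points in different rows of one block have viewpoints at distance at least $1/(\Lambda N)$. Points in different blocks have viewpoints at distance at least $1$. We identify the points of $P_j$ with their preimages in $X_j$.

\begin{lemma}\label{lem:limit}
Almost surely, $P$ is in general position and the following holds. Suppose that $H\subseteq P$ meets $P_j$ and that $\inter\conv H$ contains no point of $P_j$. Let $S\subseteq X_j$ be the part of $H$ in block $j$, and let $Z$ be the set of viewpoints of the points of $H$ in earlier blocks. Then $\conv(S\cup Z)$ is free with respect to $X_j$. If $H$ also meets a later block, then
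\begin{enumerate}[label=(\roman*)]
\item $\conv(S\cup Z)^\to$ is free with respect to $X_j$;
\item any two points of $S$ in the same row are neighbors among the points of $X_j$ in that row;
\item every point of $S$ below the highest row of $S$ is the rightmost point of $X_j$ in its row.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the affine map $(x,y)\mapsto(L^{-j}x,y+2j)$ and let $L\to\infty$. Block $j$ stays fixed, and is $X_j$ with its rows bent. Each earlier point converges to a point within $\eta$ of its viewpoint. Each later point moves to infinity on the right at a fixed height.

For small $\eta$, all points of $P$ have distinct heights. Consider a triple whose last block is $j$. If exactly one of its points is in $P_j$, then for large $L$ this point is too far to the right to lie on the line through the other two. If exactly two are in $P_j$, we use that almost surely no two points of $X_j$ are collinear with any of the finitely many relevant viewpoints. If all three are in $P_j$, then they either lie on one bent row or are almost surely non-collinear already in $X_j$. So $P$ is in general position.

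Now let $L\to\infty$ and then $\eta\to0$. Every point of $\conv(S\cup Z)$ is a limit of points of $\conv H$. If $H$ meets a later block, the same holds for $\conv(S\cup Z)^\to$. By convexity, a point of $X_j$ interior to the limiting region would eventually be interior to $\conv H$. There are finitely many sets $H$, so both statements about free regions follow.

The same argument with $\eta$ fixed shows that no bent point of $X_j$ is interior to $(vv')^\to$, for bent points $v,v'$ of $S$. If $v,v'$ are in one row, then any point between them in that row is interior to this region, because $\eta x^2$ is increasing and strictly convex. This proves (ii). If $v'$ is in a higher row than $v$, then for small $\eta$ any point to the right of $v$ in its row is interior to this region. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Consider the holes of $P$ with $3$, $4$ or $5$ vertices. Call such a hole \emph{narrow} if it meets exactly two blocks and its part in the earlier block lies in one row. We first show that the other holes are negligible.

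Call a nonempty set of at most four points of $X_i$ a \emph{starting set} if it satisfies (i)--(iii) of Lemma~\ref{lem:limit} with $Z=\emptyset$. The first part of any hole that meets several blocks is a starting set. By (ii), at most $2m$ starting sets lie in a single row. By (iii), at most $2m$ further ones lie in two consecutive rows. So Lemma~\ref{lem:block}(e) shows that a block has $O(\Lambda^6m\log n)$ starting sets in expectation.

We expose the blocks in increasing order. The viewpoints used for a block are then fixed before that block is sampled, and Lemmas~\ref{lem:block} and~\ref{lem:limit} give the following bounds in expectation.
\begin{itemize}
\item There are $O(T\Lambda^6m^2)$ holes within a single block, by (a).
\item Suppose a hole meets exactly two blocks and is not narrow. Its starting set supplies two viewpoints at distance at least $1/(\Lambda N)$. By (c), there are $O(T\Lambda m/\sqrt K)=O(m/\Lambda^8)$ choices for the second part. These holes contribute $O(T^2m^2\Lambda^{-2}\log n)$.
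\item Suppose a hole meets at least three blocks. There are $O(T^5)$ choices for the blocks and the sizes of the parts. The middle parts have at most three points in total, so (d) gives $O(K^3)$ choices for them. The last part has two viewpoints at distance at least $1$, so (c) gives $O(T\sqrt{\Lambda m})$ choices for it. These holes contribute
\[
O\big(T^5\cdot\Lambda^6m\log n\cdot K^3\cdot T\sqrt{\Lambda m}\big)=O\Big(T^2m^2\cdot\frac{\Lambda^{131}\log n}{\sqrt m}\Big).
\]
\end{itemize}
Since $\sqrt m\ge\Lambda^{146}$, each contribution is $O(n^2/\Lambda)$.

It remains to count the narrow holes. There are $\binom T2m$ pairs $(p,j)$ with $p\in P_i$ for some $i<j$. For each pair, define $c_s$ as in Lemma~\ref{lem:radial} with $Y=P_j$. Assign a narrow $k$-hole to $(p,j)$ if $P_j$ is its second block and $p$ is the leftmost point of its first part. This first part is either $\{p\}$, or $p$ together with its right neighbor. So at most $c_{k-1}+c_{k-2}$ narrow $k$-holes are assigned to $(p,j)$. By Lemma~\ref{lem:radial},
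\[
c_2+c_1\le3m+2c_4,\qquad c_3+c_2\le3m+4c_4,\qquad c_4+c_3\le m+3c_4.
\]
By Lemmas~\ref{lem:block}(b) and~\ref{lem:limit}, the sum of $c_4$ over all pairs $(p,j)$ is $O(n^2/\log n)$ in expectation.

Fix an outcome in which this sum and the number of non-narrow holes add up to $O(n^2/\log n)$. Up to an error of this order, $P$ has at most $\frac32(Tm)^2$, $\frac32(Tm)^2$ and $\frac12(Tm)^2$ holes with $3$, $4$ and $5$ vertices. Finally, delete the $Tm-n$ highest points. This creates no new hole, and $(Tm)^2=n^2+O(nTK)$. The theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}

A long run on a convex arc offers a hole many choices for two of its vertices. The arc is itself a large hole, however, so we must hide further points behind it. We take these points from the following result of Valtr \cite{Valtr92}: \emph{for every $\varepsilon>0$, the points of any finite square grid can be moved by at most $\varepsilon$ so that they are in general position and have no $7$-hole.}

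Let $t\ge0$ be an integer and $0<\delta<\pi/4$. A \emph{$(t,\delta)$-shield} is a set $S$ in general position, together with a subset $C\subseteq S$ called its \emph{arc}, that has the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item From left to right, $C$ is a strictly concave chain whose edges make angles less than $\delta$ with the horizontal.
\item From each point of $S\setminus C$, some point of $C$ lies in a direction at an angle less than $\delta$ from the upward vertical.
\item Let $H\subseteq S$, and let $v$ point downwards at an angle at least $\delta$ with the horizontal. If no point of $S$ is interior to $\conv H+\mathbb R_{\ge0}v$, then $|H|\le5t+1$.
\item If $H\subseteq S$ and no point of $S$ is interior to $\conv H$, then $|H|\le30t+1$.
\end{enumerate}
These properties survive small perturbations; for (S3) this follows from the compactness of the set of directions. By (S1) and (S2), the line through an edge of $C$ passes above all other points of $S$.

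We will replace points by tiny copies of shields and use the limiting argument from Lemma~\ref{lem:limit} in the following form. Suppose that no point is interior to $\conv H$. Let $H'$ be the part of $H$ in a sufficiently small copy placed at $o$, and let $\Gamma$ be the cone generated by the directions from $o$ to the other locations that $H$ meets. Then
\begin{equation}\label{eq:cone}
\text{no point of that copy is interior to }\conv H'+\Gamma.
\end{equation}

\begin{lemma}\label{lem:shield}
For every $t\ge0$ there is $a_t>0$ such that, for all $\delta$ and all $n\ge1$, there is a $(t,\delta)$-shield with $|S|\le n$ and $|C|\ge a_tn^{1-(2/3)^t}$.
\end{lemma}

\begin{proof}
We use induction on $t$. A single point works if $t=0$ or if $n$ is bounded. Otherwise let $q=\lfloor n^{1/3}/3\rfloor\ge2$, and put
\[
G=\{(x,y)\in\mathbb Z^2:0\le x\le2q,\ -5q^2\le y\le-x^2\}.
\]
Then $|G|\le n/2$. Call the points $(x,-x^2)$ the \emph{tops}, and call a top odd or even according to the parity of $x$.

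Compress $G$ vertically until two conditions hold. First, the segments between tops make angles less than $\delta/2$ with the horizontal. Second, for any two odd tops $a,b$ and any direction $v$ as in (S3), the half-strip $ab+\mathbb R_{\ge0}v$ has in its interior the lowest point of a column between $a$ and $b$.

Next apply Valtr's perturbation to a grid containing $G$, with $\varepsilon$ very small, and keep only the points of $G$. Since $G$ contains all lattice points of its convex hull, the perturbed set has no $7$-hole. We still call it $G$.

Choose $\delta'>0$ very small, and take a $(t-1,\delta')$-shield with at most $n^{2/3}$ points from the induction hypothesis. Replace each of the $q$ odd tops by a tiny copy of this shield, rotated so that its horizontal direction is that of the tangent to the compressed parabola. Let $S$ be the resulting set. Let $C$ consist of the even tops and the arcs of the copies. Then $|S|\le n/2+n/3\le n$, and
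\[
|C|\ge q\,a_{t-1}\lfloor n^{2/3}\rfloor^{1-(2/3)^{t-1}}\ge a_tn^{1-(2/3)^t}.
\]

The slope of the tangent at a top is strictly between the slopes of the two adjacent edges, which gives (S1). For (S2), a point of $G$ that is not a top is almost vertically below a top, and within a copy the angle in question is less than $\delta'+\delta/2$.

For (S3) and (S4), suppose that no point of $S$ is interior to $\conv H$. Then $H$ meets at most six locations of $G$. Otherwise, as $G$ has no $7$-hole, some location would be interior to their convex hull, and the points at that location would be interior to $\conv H$.
\begin{itemize}
\item In (S3), our choice of compression shows that $H$ meets at most one copy. The direction $v$ points below the tangent at that copy, at an angle at least $\delta/2\ge\delta'$. So $H$ has at most $5(t-1)+1$ points there, and $|H|\le5t+1$.
\item In (S4), induction applies if $H$ lies in one copy. Otherwise, from each copy met by $H$, another location met by $H$ lies below the tangent at an angle greater than $\delta'$. By \eqref{eq:cone} and (S3) for the copy, $H$ has at most $5(t-1)+1$ points there. Thus $|H|\le6(5t-4)\le30t+1$.
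\end{itemize}
A final small perturbation puts $S$ in general position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $t=\lfloor k/150\rfloor$, $j=\lceil k/2\rceil$ and $\delta=1/j$. Note that $30t+1\le k/4$. Take a $(t,\delta)$-shield with at most $\lfloor n/k\rfloor$ points from Lemma~\ref{lem:shield}, and let $C$ be its arc. Replace $\lfloor k/2\rfloor$ vertices of a regular $j$-gon by tiny copies of this shield, each with its upward direction pointing to the center. If $k$ is odd, keep the remaining vertex as a single point. After a small perturbation we have at most $n$ points in general position.

Choose one edge of each arc, together with the single point if $k$ is odd. Since $\delta<\pi/j$, the line through a chosen edge separates the rest of its own copy from the points at all other vertices of the polygon. So the chosen points form a $k$-hole. This gives $(|C|-1)^{\lfloor k/2\rfloor}=\Omega(n^\gamma)$ different $k$-holes.

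We must show that every hole $H$ has at most $k$ points. Let $J$ be the set of vertices of the polygon at which $H$ has points. If $|J|=1$, then (S4) applies, so assume $|J|\ge2$. Call $o\in J$ \emph{inner} if $J$ has vertices strictly on both sides of the diameter through $o$.

At an inner vertex, the cone $\Gamma$ in \eqref{eq:cone} contains all directions within $\pi/(2j)>\delta$ of the direction to the center. By (S2), $H$ can therefore use only points of the arc there. By (S1), it cannot use three of them, since the middle one would be interior to $\conv H'+\Gamma$. Hence $|H|\le k$ if every vertex of $J$ is inner.

Otherwise $J$ lies in a closed half-circle. Then $|J|\le j/2+1$, and all vertices of $J$ other than the first and last along this half-circle are inner. Applying (S4) at those two vertices gives
\[
|H|\le2(30t+1)+2(j/2-1)\le k/2+j-2\le k.\qedhere
\]
\end{proof}

\section{Concluding remarks}

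Theorem~\ref{thm:many} determines the exponent of $g_k(n)$ asymptotically in $k$, but not exactly for any fixed $k$. Apart from the rounding for odd $k$, the only loss is in Lemma~\ref{lem:shield}, where each step of the induction lengthens the arc at the cost of larger holes.

We have no lower bound matching Theorem~\ref{thm:few}. In its proof, the holes inside the blocks are negligible, so replacing the blocks by sets with fewer holes would not by itself lower the constants. We leave the following question open.

\begin{question}
Is $h_3(n)=(\frac32+o(1))n^2$?
\end{question}

\end{document}
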